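\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times}
\usepackage{amsthm,amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\Hh}{H_\hbar}
\newcommand{\Hhx}{H_{\hbar,x}}
\newcommand{\MM}{M\bowtie M}
\newcommand{\kN}{\hat k^{(N)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The semi-classical heat kernel expansion]{The semi-classical heat kernel expansion via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

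\begin{abstract}
Let $\Hh=\hbar^2L+V$ be a Schr\"odinger operator on a vector bundle over a closed Riemannian manifold.
B\"ar and Pf\"affle showed that its heat kernel has an asymptotic expansion as $\hbar\searrow0$, with all derivatives and uniformly for bounded times.
We give a short proof of their theorem.
The maximum principle bounds $e^{-t\Hh}$ on $C^\ell$ independently of $\hbar$, so that the remainder can be read off from Duhamel's formula.
This also gives the optimal power of $\hbar$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the semi-classical heat kernel expansion of B\"ar and Pf\"affle \cite{BP}.
The data are a closed Riemannian manifold $M$ of dimension $n$, a Riemannian or Hermitian vector bundle $E\to M$, a self-adjoint Laplace type operator $L$ on $E$, and a smooth field $V$ of symmetric endomorphisms of $E$.
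One forms $\Hh=\hbar^2L+V$ and asks how the integral kernel $k(x,y,t,\hbar)$ of $e^{-t\Hh}$ behaves for small $\hbar$.

The answer is expressed by the approximate kernels
$$
\kN=\chi(d(x,y))\cdot(4\pi t\hbar^2)^{-n/2}e^{-d(x,y)^2/4t\hbar^2}\cdot\sum_{i=0}^N(t\hbar^2)^i\phi_i(x,y,t),
$$
in which $\chi$ is a cut-off function and the $\phi_i$ solve transport equations.
The main theorem of B\"ar and Pf\"affle \cite[Thm.~3.3]{BP} says that for $T>0$ and $N>n+\ell+j$
\begin{equation}\label{eq:BP}
\sup_{t\in(0,T]}\big\|\del_t^j(k-\kN)\big\|_{C^\ell(M\times M)}=\OO(\hbar^{2N+1-2n-2\ell-2j})\qquad(\hbar\searrow0).
\end{equation}
In Theorem~\ref{thm:main} we obtain this with the larger exponent $2N+2-n-\ell$, together with an estimate valid for every $N$.
The expansion of the quantum partition function follows at once (Corollary~\ref{cor:Z}).

The only proof of \eqref{eq:BP} that we know of is the original one.
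It starts from an $L^2$-estimate for $k-\kN$, treats the powers of $L_x+L_y$ by induction, passes to $C^\ell$ through elliptic estimates and Sobolev embedding on $M\times M$, and reaches the time derivatives by a second induction.
Ludewig \cite[Sec.~3]{Lu} noted that the same proof allows an additional potential $\hbar W$.
Dai and Yan \cite[Sec.~3]{DY} treat the leading term for scalar operators on noncompact manifolds.
For the trace of $e^{-t\Hh}$ there is an earlier pseudo-differential approach by Schrader and Taylor \cite{ST}.

We keep the ansatz, the transport equations, and the use of Duhamel's formula from \cite{BP}; this scheme descends from Minakshisundaram and Pleijel \cite{MP}.
The chain of estimates just described is replaced by the single inequality
$$
\|e^{-t\Hh}f\|_{C^\ell}\le e^{ct}\|f\|_{C^\ell},\qquad c\text{ independent of }\hbar\in(0,1],
$$
which takes a few lines to derive from the maximum principle.
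It handles the $x$-derivatives, while the derivatives in $y$ and $t$ pass under Duhamel's integral.
The technique behind the inequality is Bernstein's.
That it gives bounds independent of the ellipticity constant is well known from Oleinik's work on degenerate scalar equations, see \cite[Sec.~3.2]{SV}.
We also shorten the construction of the $\phi_i$: each is the endpoint value of a regular linear ODE, and no polar coordinates or integrating factors occur.
Beyond elementary Riemannian geometry and calculus, we use only the existence and smoothness of the heat flow for each fixed $\hbar$.

\section{The heat semigroup}\label{sec:semigroup}

Let $M$, $E$, $L$, $V$ be as in the introduction.
There are a metric connection $\n$ on $E$ and an endomorphism field $W$ with $L=\n^*\n+W$, see \cite[Prop.~2.5]{BGV}.
We write $\Delta=d^*d$ for the nonnegative Laplacian on functions.
For $\hbar>0$ we put
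\begin{equation}\label{eq:H}
\Hh:=\hbar^2L+V .
\end{equation}
We take two standard facts for granted \cite[Ch.~2]{BGV}; both concern a fixed value of $\hbar$.
First, for $t>0$ the operator $e^{-t\Hh}$ has an integral kernel $k(x,y,t,\hbar)\in\Hom(E_y,E_x)$ which is smooth in $(x,y,t)$.
Second, if $f$ is a smooth section, then $u=e^{-t\Hh}f$ is smooth on $M\times[0,\infty)$ and solves $(\del_t+\Hh)u=0$ with $u(\cdot,0)=f$.

From now on $0<\hbar\le1$.
The letter $C$ stands for constants which never depend on $t$ or $\hbar$.
Given $\ell\in\N_0$, let
$$
Ju:=(u,\n u,\ldots,\n^\ell u),\qquad \|u\|_{C^\ell}:=\max_M|Ju| .
$$
Here $Ju$ is a section of $\bigoplus_{i\le\ell}(T^*M)^{\otimes i}\otimes E$, which carries the induced metric and connection.

\begin{lem}\label{lem:max}
For each $\ell\in\N_0$ there is $c>0$ such that
$$
\|e^{-t\Hh}f\|_{C^\ell}\le e^{ct}\|f\|_{C^\ell}
$$
for all smooth sections $f$, all $t\ge0$, and all $\hbar\in(0,1]$.
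\end{lem}

\begin{proof}
Put $u=e^{-t\Hh}f$ and $U=Ju$.
Both $L$ and $\n^*\n$ have the scalar principal symbol $|\xi|^2$, so the differential operator $\n^*\n J-JL$ has order at most $\ell+1$.
Its value on $u$ is therefore bounded pointwise by $C(|U|+|\n U|)$.
Since also $|J(Vu)|\le C|U|$, we get
$$
\big|(\del_t+\hbar^2\n^*\n)U\big|=\big|\hbar^2(\n^*\n J-JL)u-J(Vu)\big|\le C\big(|U|+\hbar^2|\n U|\big).
$$
The identity $\frac12\Delta|U|^2=\mathrm{Re}\langle\n^*\n U,U\rangle-|\n U|^2$ now gives
$$
\tfrac12(\del_t+\hbar^2\Delta)|U|^2\le C|U|^2+\hbar^2\big(C|U||\n U|-|\n U|^2\big)\le\big(C+\tfrac14C^2\big)|U|^2 .
$$
Choose $c>C+\frac14C^2$.
Then $w=e^{-2ct}|U|^2$ satisfies $(\del_t+\hbar^2\Delta)w<0$ wherever $w>0$.
If $w$ attains its maximum over $M\times[0,t_0]$ at a positive time, then $\del_tw\ge0$ and $\Delta w\ge0$ at that point, so the maximum is zero.
Hence $w\le\max_Mw(\cdot,0)$ in any case.
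\end{proof}

Smooth sections are dense in $C^\ell(M,E)$, so $e^{-t\Hh}$ is a strongly continuous semigroup on this space and obeys the same bound there.

\section{The formal and the approximate heat kernel}\label{sec:formal}

Let $\MM\subset M\times M$ be the open set of pairs which are not cut points of each other.
On $\MM$ the vector $\exp_y^{-1}(x)$ depends smoothly on $(x,y)$, and so does $r^2$, where $r:=d(x,y)$.
We abbreviate
$$
\tau:=t\hbar^2,\qquad q:=(4\pi\tau)^{-n/2}e^{-r^2/4\tau},
$$
$$
R:=\tfrac12\grad_x(r^2),\qquad G:=\tfrac14\big(2n+\Delta_x(r^2)\big).
$$
A subscript $x$ indicates the variable on which an operator acts; $V$ and $\n_R$ also act in $x$.
Normal coordinates about $y$ show that $G(y,y)=0$.
Differentiating $q$ gives $\grad_xq=-\frac{q}{2\tau}R$ and $(\del_\tau+\Delta_x)q=-\frac{q}{\tau}G$.
Combined with the product rule $L(h\phi)=hL\phi-2\n_{\grad h}\phi+(\Delta h)\phi$, this yields
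\begin{equation}\label{eq:conj}
t(\del_t+\Hhx)(\tau^iq\,\phi)=\tau^iq\,\big\{(t\del_t+\n_R+i-G+tV)\phi+\tau L_x\phi\big\}
\end{equation}
for every smooth $\phi(x,y,t)\in\Hom(E_y,E_x)$.
Thus the formal series $q\sum_i\tau^i\phi_i$ solves the heat equation, order by order in $\hbar$, exactly if the transport equations
\begin{equation}\label{eq:transport}
(t\del_t+\n_R+i-G+tV)\phi_i=-L_x\phi_{i-1},\qquad i=0,1,2,\ldots,
\end{equation}
hold with $\phi_{-1}:=0$.
The next lemma therefore produces the same coefficients as \cite[Lemma~3.1]{BP}.

\begin{lem}\label{lem:formal}
There is exactly one sequence of sections $\phi_i$, continuous on $\MM\times[0,\infty)$ and smooth for $t>0$, which solves \eqref{eq:transport} and has $\phi_0(y,y,0)=\id$.
These sections are smooth up to $t=0$.
\end{lem}

\begin{proof}
Suppose that $\phi_{i-1}$ has been found and is smooth up to $t=0$.
Given $(x,y,t)$, let $\gamma(s)=\exp_y(s\exp_y^{-1}(x))$, $0\le s\le1$, and identify the fibers of $E$ along $\gamma$ by parallel transport.
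Consider the initial value problem
\begin{equation}\label{eq:ode}
\begin{gathered}
F'(s)+\Big(tV(\gamma(s))-\frac{G(\gamma(s),y)}{s}\Big)F(s)=-s^{i-1}(L_x\phi_{i-1})(\gamma(s),y,st),\\
F(0)=\delta_{i0}\,\id .
\end{gathered}
\end{equation}
Its coefficients are smooth in $(s,x,y,t)$, also at $s=0$, because $G(y,y)=0$ and because the right hand side vanishes for $i=0$.
So it has a unique solution, which depends smoothly on $(x,y,t)\in\MM\times[0,\infty)$.

Since $R(\gamma(s),y)=s\dot\gamma(s)$, equation \eqref{eq:transport} at the point $(\gamma(s),y,st)$ is precisely the differential equation in \eqref{eq:ode} for
\begin{equation}\label{eq:F}
F(s)=s^i\phi_i(\gamma(s),y,st).
\end{equation}
This forces $\phi_i(x,y,t)=F(1)$ for $t>0$, and by continuity for $t=0$.

Conversely, define $\phi_i(x,y,t):=F(1)$ by means of \eqref{eq:ode}.
For $0<\lambda\le1$ the function $s\mapsto\lambda^{-i}F(\lambda s)$ solves the problem \eqref{eq:ode} belonging to $(\gamma(\lambda),y,\lambda t)$.
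Hence \eqref{eq:F} holds for $0<s\le1$, and \eqref{eq:ode} at $s=1$ is \eqref{eq:transport}.
Finally, for $i=0$ and $x=y$ the equation reads $F'+tV(y)F=0$, so that
\begin{equation}\label{eq:diag}
\phi_0(y,y,t)=e^{-tV(y)} .
\end{equation}
In particular $\phi_0(y,y,0)=\id$.
\end{proof}

{\bf The approximate kernel.}
Let $\eta>0$ be less than the injectivity radius, and let $\chi:\R\to\R$ be smooth, equal to $1$ on $(-\infty,\eta/2]$ and to $0$ on $[\eta,\infty)$.
Writing $\chi$ also for $\chi(r)$, we define on all of $M\times M$
\begin{equation}\label{eq:kN}
\kN:=\chi\, q\sum_{i=0}^N\tau^i\phi_i .
\end{equation}
Terms of this shape are estimated by counting powers of $t$ and $\tau$.

\begin{lem}\label{lem:gauss}
Let $\psi(x,y,t)$ be a smooth section over $M\times M\times[0,T]$ with support in $\{r\le\eta\}$.
For $a\in\R$ and $j,\ell\in\N_0$ we have
$$
\|\del_t^j(\tau^aq\,\psi)\|_{C^\ell(M\times M)}\le C\,t^{-j}\tau^{a-(n+\ell)/2},\qquad 0<t\le T,\quad0<\hbar\le1 .
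$$
If $\psi$ vanishes for $r<\eta/2$, then the exponent of $\tau$ on the right may be replaced by any real number.
\end{lem}

\begin{proof}
Work locally, and let $v(x,y)\in\R^n$ be the component vector of $\exp_y^{-1}(x)$ in a smooth orthonormal frame.
Then $\tau^aq\,\psi$ has the form $t^{-\alpha}\tau^\beta g(v/\sqrt\tau)\,\psi$ with $\alpha=0$, $\beta=a-n/2$, and a Schwartz function $g$.
Any derivative of an expression of this form is a finite sum of such expressions, with new $g$ and $\psi$.
A time derivative raises $\alpha$ by $1$, and a space derivative lowers $\beta$ by at most $1/2$.
As $\tau\le T$, the first claim follows.
The second holds because $g(v/\sqrt\tau)$ is bounded by a multiple of any power of $\tau$ when $|v|=r\ge\eta/2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a closed Riemannian manifold of dimension $n$, let $E\to M$ be a Riemannian or Hermitian vector bundle, and let $k$ be the heat kernel of the operator \eqref{eq:H}.
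Let $T>0$ and $N,\ell,j\in\N_0$, and let $\kN$ be given by \eqref{eq:kN}.
Then there is a constant $C$ such that for all $t\in(0,T]$ and $\hbar\in(0,1]$
\begin{equation}\label{eq:main}
\big\|\del_t^j(k-\kN)\big\|_{C^\ell(M\times M)}\le C\,t^{-j}\,(t\hbar^2)^{N+1-(n+\ell)/2}.
\end{equation}
In particular, if $N+1\ge j+(n+\ell)/2$, then the supremum of the left hand side over $t\in(0,T]$ is $\OO(\hbar^{2N+2-n-\ell})$.
Hence \eqref{eq:BP} holds for $N>n+\ell+j$.
\end{thm}

\begin{proof}
Put $m:=N-(n+\ell)/2$ and assume first that $m>j$.
This covers the case $N>n+\ell+j$.
Let $\rho:=(\del_t+\Hhx)\kN$.
When \eqref{eq:transport} is inserted into \eqref{eq:conj}, the sum over $i$ telescopes and leaves
$$
\rho=\hbar^2\Big\{\tau^Nq\,\chi L_x\phi_N+[L_x,\chi]\Big(q\sum_{i=0}^N\tau^i\phi_i\Big)\Big\}.
$$
By the product rule, the commutator term is a finite sum of terms $\tau^aq\,\psi$ with $\psi$ supported in $\{\eta/2\le r\le\eta\}$.
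So Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:rho}
\|\del_t^p\rho\|_{C^\ell(M\times M)}\le C\,\hbar^2\,t^{-p}\tau^m,\qquad p=0,\ldots,j .
\end{equation}
These bounds tend to $0$ as $t\searrow0$.
If we put $\rho:=0$ for $t\le0$, then $\rho$ is therefore a $C^j$-function of $t\in(-\infty,T]$ with values in $C^\ell(M\times M)$.

Next we derive Duhamel's formula, for fixed $\hbar$.
Given a smooth section $f$, let $u(t):=\int_M\kN(\cdot,y,t,\hbar)f(y)\,dy$.
The substitution $y=\exp_x(\sqrt\tau z)$ and $\phi_0(x,x,0)=\id$ show that $u(t)\to f$ uniformly as $t\searrow0$.
Integrating the $s$-derivative of $e^{-(t-s)\Hh}u(s)$ over $(0,t)$ we find
$$
u(t)-e^{-t\Hh}f=\int_0^te^{-(t-s)\Hh}\int_M\rho(\cdot,y,s)f(y)\,dy\,ds .
$$
Since $f$ is arbitrary, this means that
$$
(\kN-k)(\cdot,y,t)=\int_0^Te^{-s\Hh}\rho(\cdot,y,t-s)\,ds .
$$
Here $t$ and $y$ are mere parameters of the section $\rho$.
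Derivatives with respect to them, taken for $y$ in finitely many charts over which $E$ is trivialized, commute with the integral and with the bounded operators $e^{-s\Hh}$.
Lemma~\ref{lem:max} takes care of the derivatives in $x$.
Together with \eqref{eq:rho} we obtain
$$
\big\|\del_t^j(\kN-k)\big\|_{C^\ell(M\times M)}
\le C\int_0^t\|\del_s^j\rho(\cdot,\cdot,s)\|_{C^\ell(M\times M)}\,ds
\le C\,t^{-j}\tau^{m+1},
$$
which is \eqref{eq:main}.

For general $N$ choose $N'>N$ with $N'-(n+\ell)/2>j$ and write
$$
k-\kN=(k-\hat k^{(N')})+\sum_{i=N+1}^{N'}\tau^iq\,\chi\phi_i .
$$
The first term has just been estimated, and Lemma~\ref{lem:gauss} applies to the others.
As $\tau\le T$, all of them satisfy the bound \eqref{eq:main}.
\end{proof}

\begin{rem}
The power of $\hbar$ in \eqref{eq:main} cannot be raised in general.
Fix $t$, take $j=0$, and suppose that $\phi_{N+1}(y,y,t)\ne0$ for some $y$.
This happens, for instance, for $L=\Delta+1$ and $V=0$ on a flat torus, where $\phi_i=(-1)^i/i!$.
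By the theorem, $k-\kN$ equals $\tau^{N+1}q\,\chi\phi_{N+1}$ up to an error $\OO(\tau^{N+2-(n+\ell)/2})$ in $C^\ell$.
As a function of $z$, where $x=\exp_y(\sqrt\tau z)$, the section $(4\pi\tau)^{n/2}q\,\chi\phi_{N+1}$ converges locally with all derivatives to $e^{-|z|^2/4}\phi_{N+1}(y,y,t)$.
Thus $\|k-\kN\|_{C^\ell}$ is at least a positive multiple of $\tau^{N+1-(n+\ell)/2}$ for small $\hbar$.
\end{rem}

\section{The partition functions}\label{sec:trace}

Following \cite[Sec.~4]{BP}, we compare the quantum partition function $Z_Q:=\Tr(e^{-t\Hh})$ with its classical counterpart
$$
Z_C:=(2\pi\hbar)^{-n}\int_{T^*M}\tr\big(e^{-t(|p|^2+V(x))}\big)\,dp\,dx .
$$
Put $a_i(t):=\int_M\tr\,\phi_i(y,y,t)\,dy$.

\begin{cor}\label{cor:Z}
In the setting of Theorem~\ref{thm:main} we have, for all $t\in(0,T]$ and $\hbar\in(0,1]$,
$$
\Big|(4\pi t\hbar^2)^{n/2}Z_Q-\sum_{i=0}^Na_i(t)(t\hbar^2)^i\Big|\le C(t\hbar^2)^{N+1}
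\quad\text{and}\quad
\Big|\frac{Z_Q}{Z_C}-1\Big|\le C\,t\hbar^2 .
$$
\end{cor}

\begin{proof}
For the first estimate, apply \eqref{eq:main} with $j=\ell=0$ and integrate the trace over the diagonal.
Carrying out the Gaussian integral in $p$ and using \eqref{eq:diag} gives $Z_C=(4\pi t\hbar^2)^{-n/2}a_0(t)$.
Since $a_0(t)=\int_M\tr(e^{-tV(y)})\,dy$ has a positive lower bound on $[0,T]$, the second estimate follows from the first with $N=0$.
\end{proof}

\end{document}
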